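\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Shrinking cones and ray Cannon--Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halder, Mj and Sardar constructed hyperbolic groups $G_1<G$ for which
\begin{enumerate}
\item each geodesic ray of $G_1$ has a limit in $\pa G$, and yet
\item the inclusion has no continuous extension to $\pa G_1$.
\end{enumerate}
We give a short proof of their main theorem. One thin triangle estimate yields the
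landing of rays and also locates the points where the resulting boundary map is
discontinuous. In particular, it decides continuity on the one orbit that they left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. The first is to give a simple proof of the theorem of Halder,
Mj and Sardar \cite{HMS} that a hyperbolic subgroup of a hyperbolic group can have all its
rays land without having a Cannon--Thurston map. The second is to determine exactly where
continuity fails in their examples. The subject goes back to the following question of Mitra.

\begin{question}[{\cite{Mit-trees}}]
If $G_1<G$ are hyperbolic groups, must the inclusion extend continuously to a map
$\pa G_1\to\pa G$?
\end{question}

An extension of this kind is called a \emph{Cannon--Thurston map}, after \cite{CT}. It exists
for normal subgroups \cite{Mit-normal} and for vertex groups of suitable splittings
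\cite{Mit-trees}; see \cite{HS} for recent results on subgroups that are themselves amalgams.
Baker and Riley \cite{BR} found the first pair with no such extension, and Matsuda and Oguni
\cite{MO} derived further examples from theirs. Dular \cite{Dul} and Ray \cite{Ray} have since
produced examples inside the isometry groups of real hyperbolic spaces.

A weaker requirement, introduced in \cite{HMS}, is that every geodesic ray of $G_1$ should
\emph{land}, that is, converge in $G\cup\pa G$. The landing points then define the \emph{ray
Cannon--Thurston map} $\pa i_r:\pa G_1\to\pa G$. The two notions are separated in \cite{HMS}
by the following construction. Call an endomorphism $\phi$ of a hyperbolic group $F$
\emph{hyperbolic} if it is injective, its image is quasiconvex, and the ascending HNN
extension $F*_\phi$ is hyperbolic. Given hyperbolic groups $F,K<H$ and such a $\phi$, put
\begin{equation}\label{eq-construction}
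G=\gen{H,t\mid tft^{-1}=\phi(f),\ f\in F},\qquad G_1=\gen{K,t}<G .
\end{equation}
In the three main classes of examples, $K$ is non-elementary and $F$ is free of rank at
least $2$.
\begin{enumerate}
\item[(I)] $K$ is torsion-free and normal in $H$, and $F$ is an isomorphic lift of a malnormal
quasiconvex subgroup of $H/K$. (This quotient is hyperbolic by \cite{Mos}.)
\item[(II)] $H$ commensurates $K$, and $F$ is malnormal and quasiconvex in $H$ with
$F\cap K=\{1\}$.
\item[(III)] $K$ is free,
$H=\gen{K,t_1,\dots,t_m\mid t_jkt_j^{-1}=\psi_j(k),\ k\in K,\ 1\le j\le m}$ for injective
endomorphisms $\psi_j$ of $K$, and $F=\gen{t_1,\dots,t_m}$. Moreover $\phi$ is \emph{positive}:
each $\phi(t_j)$ is a positive word in $t_1,\dots,t_m$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{HMS}}]\label{thm-classes}
In each of the three classes, $G_1$ and $G$ are hyperbolic, and
\begin{enumerate}
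\item every geodesic ray of $G_1$ lands in $\pa G$;
\item there is no Cannon--Thurston map $\pa G_1\to\pa G$.
\end{enumerate}
\end{theorem}

The torsion assumption in (I) and the positivity in (III) are taken from
\cite[Section 6]{HMS}, where the classes are defined in full. Remarks \ref{rmk-torsion} and
\ref{rmk-positive} explain what happens without them.

\subsection{The main theorem and the technique}
As in \cite{HMS}, Theorem \ref{thm-classes} follows from a general statement. We write
$t^{\pm\infty}\in\pa G$ and $\tau^\pm\in\pa G_1$ for the limits of $t^{\pm n}$ in the two
boundaries, and $\Lambda(K)\subset\pa G$ for the limit set of $K$.

\begin{theorem}\label{thm-main}
Let $H$ be hyperbolic, let $F<H$ be malnormal and quasiconvex, and let $K<H$ be a hyperbolic
subgroup with $K\cap F=\{1\}$. Let $\phi$ be a hyperbolic endomorphism of $F$, and define
$G_1<G$ by \eqref{eq-construction}.
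\begin{enumerate}
\item The groups $G$ and $G_1=K*\gen t$ are hyperbolic.
\end{enumerate}
Assume in addition that $t^{+\infty}\in\Lambda(K)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The pair $(G_1,G)$ has no Cannon--Thurston map.
\item If $(K,H)$ has a ray Cannon--Thurston map, then $(G_1,G)$ has one, say $\pa i_r$.
\item This map $\pa i_r$ is discontinuous at every point of the orbit $G_1\tau^-$.
\item If $(K,H)$ has a Cannon--Thurston map, then $\pa i_r$ is continuous at every point
outside $G_1\tau^+\cup G_1\tau^-$.
\item The map in \textup{(3)} is continuous at the points of $G_1\tau^+$ if and only if
$t^{-\infty}\notin\Lambda(K)$.
\end{enumerate}
\end{theorem}

Parts (1)--(5) are the main technical theorem of \cite{HMS} (Theorems 1.5 and 5.1 there). Its
hypothesis asks for a sequence in $K$ that converges both to a point of $\pa K$ and to
$t^{+\infty}$; by compactness this is the same as $t^{+\infty}\in\Lambda(K)$. Part (6) settles
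the case left undecided after \cite[Theorem 5.1]{HMS}.

\medskip\noindent\emph{The technique.}
Cut the normal form of an element of $K*\gen t$ just after a syllable from $K$.
Lemma \ref{lem-cone} says that, apart from finitely many initial segments, the discarded part
hardly affects the position of the element in $G\cup\pa G$. Every question about limits in $G_1$
therefore becomes a question about the elements $k$ and $t^nk$, with $k\in K$, and the north--south
dynamics of $t$ does the rest. The whole argument is in Sections \ref{sec-exist}--\ref{sec-main}.

\medskip\noindent\emph{Comparison with earlier arguments.}
In \cite{HMS}, landing comes from a criterion for general amalgams (Theorem 3.1 there), which is
also what \cite{Dul} invokes. Its proof builds trees of spaces, replaces rays by quasigeodesics
of three types, and passes to coned-off graphs and back. Continuity is a second analysis of the
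same spaces, and non-existence rests on the conical limit point theorem of \cite{JKLO}. We use
none of this, and we do not reprove the general criterion. Beyond basic facts about hyperbolic
groups and amalgams, Theorem \ref{thm-main} requires two published results, both used in
\cite{HMS} for the same purposes: a combination theorem, and Mitra's theorem for the pair $(H,G)$.

Two ideas are inherited. The fact that distant quasiconvex sets look small is standard
(compare \cite{GMRS}), and it is applied to branches of the tree of spaces in
\cite[Section 3]{HMS}. Our observation is that a uniform version of it is the only geometry
needed. Translating by $t^{-n}$ to find a discontinuity comes from the proof of
\cite[Theorem 5.1(4)]{HMS}, and a related obstruction is used in \cite[Section 2]{Dul}.
HNN extensions of the form \eqref{eq-construction} appear already in \cite{Kap}.

\section{Preliminaries}

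\subsection{Boundaries}
For a hyperbolic group $G$, let $d$ be a word metric and $[x,y]$ a geodesic in the Cayley graph.
The space $\ov G=G\cup\pa G$ is compact and metrizable. We fix a metric $\rho$ inducing its
topology. The following facts are standard \cite{Gro,GH,BH}.
\begin{enumerate}
\item[(B1)] If $d(1,[x_n,y_n])\to\infty$, then $\rho(x_n,y_n)\to0$. The converse holds when
$x_n$ tends to a point of $\pa G$.
\item[(B2)] An element $g$ of infinite order fixes two distinct points
$g^{\pm\infty}=\lim g^{\pm n}$, and $g^nx\to g^{+\infty}$ uniformly for $x$ in a compact subset of
$\ov G\setminus\{g^{-\infty}\}$. Two elements of infinite order with a common fixed point have
a common non-trivial power.
\item[(B3)] The closure in $\ov G$ of a subgroup $K$ is $K\cup\Lambda(K)$. Commensurable
subgroups have equal limit sets, and $\Lambda(gKg^{-1})=g\Lambda(K)$.
\end{enumerate}

\subsection{Extension at a point}
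\begin{defn}
Let $K<G$ be hyperbolic groups. The inclusion \emph{extends at} $\xi\in\pa K$ if all sequences in
$K$ that converge to $\xi$ in $\ov K$ converge in $\ov G$. They then have a common limit, since
any two can be interleaved.
\end{defn}

Thus $(K,G)$ has a Cannon--Thurston map precisely when the inclusion extends at every point.
The points where it extends form a $K$-invariant set. Quasigeodesic rays with the same endpoint
are at finite Hausdorff distance. Hence whether a ray lands, and where, depends only on its endpoint
and not on the generating sets. The ray Cannon--Thurston map is $K$-equivariant when it exists.

\begin{lemma}[{cf.\ \cite[Section 2.2]{HMS}}]\label{lem-cont}
If $\pa i_r:\pa K\to\pa G$ exists and the inclusion extends at $\xi$, then $\pa i_r$ is continuous
at $\xi$.
\end{lemma}

\begin{proof}
Let $\xi_n\to\xi$. Far along a ray to $\xi_n$, choose $x_n\in K$ within $1/n$ of $\xi_n$ in $\ov K$
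and within $1/n$ of $\pa i_r(\xi_n)$ in $\ov G$. Then $x_n\to\xi$ in $\ov K$, so
$x_n\to\pa i_r(\xi)$ in $\ov G$. Hence $\pa i_r(\xi_n)\to\pa i_r(\xi)$.
\end{proof}

\subsection{Results quoted from the literature}
\begin{theorem}[Bowditch, Dahmani, Osin]\label{thm-comb}
Let $G=H*_FL$, where $H$ and $L$ are hyperbolic and $F$ is malnormal and quasiconvex in $H$. Then
$G$ is hyperbolic and $L$ is quasiconvex in $G$.
\end{theorem}

This is classical for finite $F$. Otherwise $H$ is hyperbolic relative to $F$
\cite[Theorem 7.11]{Bow}, so $G$ is hyperbolic relative to $L$ \cite[Theorem 0.1(2)]{Dah}. A group
hyperbolic relative to a hyperbolic subgroup is hyperbolic, and that subgroup is undistorted
\cite[Corollary 2.41 and Lemma 5.4]{Osi}. The same chain of results is used in \cite{MO,HMS}.

\begin{theorem}\label{thm-ct}
A pair $A<B$ of hyperbolic groups has a Cannon--Thurston map in each of the following cases.
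\begin{enumerate}
\item[(a)] $B$ splits as a finite graph of hyperbolic groups whose edge monomorphisms are
quasi-isometric embeddings, and $A$ is a vertex group \cite[Corollary 3.11]{Mit-trees}.
\item[(b)] $A$ is non-elementary, and is normal in $B$ \cite{Mit-normal} or, more generally,
commensurated by $B$ \textup{(}\cite[Theorem 5.3]{MS} together with
\cite[Proposition 5.12]{LMM}\textup{)}.
\end{enumerate}
\end{theorem}

Case (b) is needed only to check that classes (I) and (II) satisfy the hypotheses of
Theorem \ref{thm-main}.

\section{Existence of ray Cannon--Thurston maps}\label{sec-exist}

In this section and the next we assume only the following.
\begin{enumerate}
\item[$(*)$] $G=H*_FL$ is hyperbolic, $H$ and $L$ are finitely generated, and $L$ is quasiconvex
in $G$. The subgroup $K<H$ is hyperbolic with $K\cap F=\{1\}$, the element $t\in L$ satisfies
$t^n\notin F$ for all $n\ne0$, and $G_1=\gen{K,t}$.
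\end{enumerate}
An alternating product of non-trivial elements of $K$ and of $\gen t$ is a reduced word of the
amalgam. By the normal form theorem \cite[Chapter I]{Ser},
\[
G_1=K*\gen t\qquad\text{and}\qquad G_1\cap L=\gen t .
\]
In particular $G_1$ is hyperbolic. The factors of the normal form of an element of $G_1$ are its
\emph{syllables}.

\subsection{Cones}
A \emph{stem} is a non-trivial element $p\in G_1$ whose last syllable lies in $K$. Its \emph{cone}
$C(p)$ is the set of elements of $G_1$ whose sequence of syllables begins with that of $p$. Note
that $p\in C(p)$.

\begin{lemma}[Cones shrink]\label{lem-cone}
For each $\epsilon>0$, only finitely many stems $p$ have a cone of $\rho$-diameter greater than
$\epsilon$ in $\ov G$.
\end{lemma}

\begin{proof}
Take a finite generating set of $G$ inside $H\cup L$. Let triangles in its Cayley graph be
$\delta$-slim, and let $L$ be $\kappa$-quasiconvex. Fix a stem $p$ and $x\in C(p)$.

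The geodesic $[1,x]$ contains a vertex $a\in pL$. To see this, recall that the Bass--Serre tree
has an edge $gF$ joining $gH$ to $gL$ for each $g\in G$. As $g$ runs through the vertices of
$[1,x]$, the edges $gF$ form a connected subgraph. It must contain the segment of the tree from
the edge $F$ to the edge $xF$. The edges of this segment are given by the initial parts of the
normal form of $x$, so one of them is $pF$. Thus $[1,x]$ meets $pF\subset pL$.

Put $R=d(1,pL)$ and consider the triangle with vertices $p,a,x$. The side $[a,x]\subset[1,x]$
is at distance $d(1,a)\ge R$ from $1$. The side $[p,a]$ stays within $\kappa$ of $pL$, so it is
at distance at least $R-\kappa$ from $1$. Therefore
\[
d(1,[p,x])\ \ge\ d(1,pL)-\kappa-\delta .
\]
Distinct stems lie in distinct cosets of $L$, because $G_1\cap L=\gen t$ and $pt^n$ is not a stem
for $n\ne0$. Only finitely many cosets meet a given ball. So the right side tends to infinity
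along any sequence of distinct stems, and (B1) finishes the proof.
\end{proof}

\subsection{Extension and landing}
Generate $G_1$ by $t$ and a finite generating set of $K$. Its Cayley graph is then a tree of
copies of the Cayley graphs of $K$ and $\gen t$, attached at cut vertices. A geodesic from $1$
spells out syllables one after another. So a geodesic ray from $1$ either spells infinitely many
syllables, in which case we say that its endpoint has \emph{infinite type}, or eventually stays in
one coset of $K$ or of $\gen t$. In the latter case its endpoint lies in $G_1\pa K$ or in
$G_1\tau^\pm$.

Suppose that $x_n\to\xi$ in $\ov{G_1}$. By (B1), the geodesics from $x_n$ to the $n$-th vertex of a
ray to $\xi$ leave every ball. As they must pass through the intervening cut vertices, we get the
usual description of convergence in a free product.
\begin{enumerate}
\item[(C1)] If $\xi$ has infinite type and $p$ is a stem formed by initial syllables of $\xi$,
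then $x_n\in C(p)$ for large $n$.
\item[(C2)] If $\xi\in\pa K$, then for large $n$ the first syllable $k_n$ of $x_n$ lies in $K$, and
$k_n\to\xi$ in $\ov K$.
\item[(C3)] If $\xi=\tau^\pm$, then for large $n$ the first syllable of $x_n$ is $t^{m_n}$, and
$m_n\to\pm\infty$.
\end{enumerate}

\begin{prop}\label{prop-extend}
The inclusion $G_1\to G$ extends
\begin{enumerate}
\item at every point of infinite type;
\item at every point of $\pa K$ at which the inclusion $K\to G$ extends;
\item at $\tau^+$ if $t^{-\infty}\notin\Lambda(K)$, and at $\tau^-$ if $t^{+\infty}\notin\Lambda(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_n$ converge in $\ov{G_1}$ to the point in question.

(1) By (C1), infinitely many different cones each contain a tail of the sequence. By
Lemma \ref{lem-cone} the sequence is $\rho$-Cauchy, so it converges in $\ov G$.

(2) With $k_n$ as in (C2) we have $x_n\in C(k_n)$, so $\rho(x_n,k_n)\to0$ by Lemma \ref{lem-cone}.
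The sequence $k_n$ converges in $\ov G$ by assumption.

(3) By symmetry we treat only $\tau^+$. Take $m_n$ from (C3). Let $k_n\in K$ be the second syllable
of $x_n$, with $k_n=1$ if there is none. Then $x_n$ equals $t^{m_n}k_n$ or lies in its cone, so
$\rho(x_n,t^{m_n}k_n)\to0$. The compact set $K\cup\Lambda(K)$ misses $t^{-\infty}$, so
$t^{m_n}k_n\to t^{+\infty}$ by (B2).
\end{proof}

\begin{cor}\label{cor-land}
If $(K,G)$ has a ray Cannon--Thurston map, then so does $(G_1,G)$.
\end{cor}

\begin{proof}
Rays to points of infinite type land by Proposition \ref{prop-extend}(1). Any other geodesic ray
from $1$ ends with a translate of a geodesic ray of $K$ or of $\gen t$. It lands by the hypothesis
or by (B2).
\end{proof}

\section{Non-existence of Cannon--Thurston maps}\label{sec-nonexist}

We keep the assumptions $(*)$ and prove the converse of Proposition \ref{prop-extend}(3).

\begin{prop}\label{prop-fail}
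Suppose that $t^{+\infty}\in\Lambda(K)$. Then the inclusion $G_1\to G$ does not extend at $\tau^-$,
and $\pa i_r$, if it exists, is discontinuous at $\tau^-$. The same holds with the signs exchanged.
\end{prop}

\begin{proof}
Since $t$ fixes $t^{+\infty}$, this point is a limit point of $t^{-n}K$ for every $n\ge1$. Choose
stems $p_n=t^{-n}k_n$, with $k_n\in K\setminus\{1\}$, such that $\rho(p_n,t^{+\infty})<1/n$. In
$\ov{G_1}$ the sequences $p_n$ and $t^{-n}$ both tend to $\tau^-$. In $\ov G$ they tend to the
distinct points $t^{+\infty}$ and $t^{-\infty}$. So the inclusion does not extend at $\tau^-$.

The points $\xi_n=p_n\tau^+$ also tend to $\tau^-$, as the rays from $1$ to $\xi_n$ begin with
$t^{-n}$. The point $\pa i_r(\xi_n)=\lim_m p_nt^m$ lies in the closure of $C(p_n)$. Hence
Lemma \ref{lem-cone} gives
\[
\lim_n\pa i_r(\xi_n)=\lim_n p_n=t^{+\infty}\ne t^{-\infty}=\pa i_r(\tau^-).
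\]
For the last assertion, replace $t$ by $t^{-1}$ in $(*)$.
\end{proof}

Notice that we did not need any ray of $K$ to land at $t^{+\infty}$. Propositions
\ref{prop-extend} and \ref{prop-fail} together give an exact criterion.

\begin{cor}\label{cor-iff}
Suppose that $(K,G)$ has a Cannon--Thurston map. Then $(G_1,G)$ has one if and only if neither
$t^{+\infty}$ nor $t^{-\infty}$ belongs to $\Lambda(K)$.\qed
\end{cor}

\section{Proof of the main theorem}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $L=F*_\phi$, so that $G=H*_FL$. The homomorphism $L\to\mathbb Z$ that kills $F$ and sends $t$
to $1$ shows that $t^n\notin F$ for $n\ne0$. By Theorem \ref{thm-comb}, $G$ is hyperbolic and
$(*)$ holds. This gives (1). Parts (2) and (4) follow from Proposition \ref{prop-fail} and
equivariance.

The group $G$ is also an HNN extension of $H$ along the quasiconvex subgroups $F$ and $\phi(F)$.
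So $(H,G)$ has a Cannon--Thurston map by Theorem \ref{thm-ct}(a). Composing with it, we see that
$(K,G)$ has a Cannon--Thurston map, or a ray Cannon--Thurston map, whenever $(K,H)$ does. Now (3)
is Corollary \ref{cor-land}.

A point outside $G_1\tau^+\cup G_1\tau^-$ has infinite type or lies in $G_1\pa K$. Hence (5)
follows from Proposition \ref{prop-extend}(1),(2) and Lemma \ref{lem-cont}. Likewise, (6) follows
from Proposition \ref{prop-extend}(3) and Lemma \ref{lem-cont} in one direction, and from
Proposition \ref{prop-fail} in the other.
\end{proof}

\section{Applications}

\subsection{The three classes}
We check the hypotheses of Theorem \ref{thm-main} for all three classes together.

\begin{proof}[Proof of Theorem \ref{thm-classes}]
\emph{Step 1. $F$ is malnormal and quasiconvex in $H$, and $F\cap K=\{1\}$.}
In (II) this is assumed. In (I) and (III) let $\pi$ be the quotient map of $H$ by the normal
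closure of $K$. In (III) the quotient is free on the images of the $t_j$, and $H$ is torsion-free,
being a multiple HNN extension of a free group. So in both cases $\ker\pi$ is torsion-free, and
$\pi$ maps $F$ injectively onto a malnormal undistorted subgroup. It follows that $F\cap K=\{1\}$
and that $F$ is undistorted in $H$, hence quasiconvex.

Suppose that $hfh^{-1}\in F$ with $h\in H$ and $1\ne f\in F$. Then $\pi(h)\in\pi(F)$, so $h=f_0u$
with $f_0\in F$ and $u\in\ker\pi$. The elements $ufu^{-1}$ and $f$ of $F$ have the same image under
$\pi$, so they are equal. If $u\ne1$, then $\gen{u,f}\cong\mathbb Z^2$, which is impossible in $H$.
Thus $h\in F$.

\smallskip
\emph{Step 2. $(K,H)$ has a Cannon--Thurston map.}
Use Theorem \ref{thm-ct}(b) in (I) and (II). Use Theorem \ref{thm-ct}(a) in (III), noting that
finitely generated subgroups of a free group are quasiconvex.

\smallskip
\emph{Step 3. $t^{+\infty}\in\Lambda(K)$.}
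Let $M$ be $F\setminus\{1\}$ in (I) and (II), and the set of non-empty positive words in the $t_j$
in (III). Then $\phi(M)\subset M$. For $f\in M$, the group $fKf^{-1}$ is commensurable with $K$ or
contained in it, so $f\Lambda(K)\subset\Lambda(K)$ by (B3). Since $\Lambda(K)$ is closed and has
more than one point, (B2) gives $f^{+\infty}\in\Lambda(K)$. Now fix $f\in M$. For all $n\ge0$,
\[
t^nf^{+\infty}=(\phi^n(f))^{+\infty}\in\Lambda(K).
\]
As $\gen t\cap F=\{1\}$, we have $f^{+\infty}\ne t^{\pm\infty}$, and these points converge to
$t^{+\infty}$ by (B2).

Theorem \ref{thm-main} now applies.
\end{proof}

If $\phi$ is an automorphism in (I) or (II), we may also let $n\to-\infty$ in Step 3, and so
$t^{-\infty}\in\Lambda(K)$. The set of discontinuities of $\pa i_r$ is then exactly
$G_1\tau^+\cup G_1\tau^-$, as in \cite[Sections 6.1 and 6.2]{HMS}. The double HNN extension of
Baker and Riley belongs to class (III), so we also recover \cite[Theorem 6.11]{HMS}.

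\subsection{Remarks on the hypotheses}
Neither remark is needed for the proofs above.

\begin{remark}\label{rmk-torsion}
Suppose that $K$ is allowed torsion in (I). Then $F$ need not be malnormal, but the conclusions
persist whenever $G$ is hyperbolic. Indeed, $L$ is undistorted in the quotient $(H/K)*_FL$ of $G$
by Theorem \ref{thm-comb}, hence in $G$. So $(*)$ holds, and malnormality was used for nothing else.
\end{remark}

\begin{remark}\label{rmk-positive}
In \cite[Theorem 6.7]{HMS} both $\phi$ and the $\psi_j$ are positive. We did not need this for
the $\psi_j$. For $\phi$ it cannot simply be dropped, as the following example shows.

Choose the $\psi_j$ so that each basis element $x$ of $K$ is sent to a long positive word beginning
and ending with $x$, and so that the presentation of $H$ is $C'(1/6)$; words of the kind used in
\cite{BR} will do. Then $\psi_1$ sends reduced words to reduced words, so it acts on $\pa K$ by
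substitution. Take any hyperbolic $\phi$. The Cannon--Thurston map $c:\pa K\to\pa G$ has image
$\Lambda(K)$ and satisfies $c(\psi_1\eta)=t_1c(\eta)$.

Let $\eta\in\pa K$ have first letter $y$. The infinite words $\psi_1^n\eta$ and
$\psi_1^n(yyy\cdots)$ share the prefix $\psi_1^n(y)$, whose length tends to infinity. By uniform
continuity of $c$,
\[
\lim_n t_1^n\,c(\eta)=\lim_n t_1^n\,y^{+\infty}=t_1^{+\infty}.
\]
So $c(\eta)\ne t_1^{-\infty}$, and therefore $t_1^{-\infty}\notin\Lambda(K)$.

The element $s=t_1^{-N}t\,t_1^N$ is the stable letter of another hyperbolic endomorphism
$f\mapsto sfs^{-1}$ of $F$, with the same groups $L$ and $G$. Both of its fixed points
$t_1^{-N}t^{\pm\infty}$ tend to $t_1^{-\infty}$ as $N\to\infty$, so they avoid $\Lambda(K)$ for large
$N$. By Corollary \ref{cor-iff}, the pair $(\gen{K,s},G)$ then has a Cannon--Thurston map.
\end{remark}

\begin{thebibliography}{GMRS98}

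\bibitem[BR13]{BR} O.~Baker and T.~Riley, \emph{Cannon--Thurston maps do not always exist},
Forum Math. Sigma \textbf{1} (2013), e3.

\bibitem[Bow12]{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem[CT07]{CT} J.~Cannon and W.~Thurston, \emph{Group invariant Peano curves},
Geom. Topol. \textbf{11} (2007), 1315--1355.

\bibitem[Dah03]{Dah} F.~Dahmani, \emph{Combination of convergence groups},
Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem[Dul26]{Dul} B.~Dular, \emph{A surface-group action on real-hyperbolic space with no
Cannon--Thurston map}, arXiv:2611.03855.

\bibitem[GH90]{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques
d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

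\bibitem[GMRS98]{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups},
Trans. Amer. Math. Soc. \textbf{350} (1998), 321--329.

\bibitem[Gro87]{Gro} M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Springer, 1987,
75--263.

\bibitem[HMS25]{HMS} R.~Halder, M.~Mj and P.~Sardar, \emph{Landing rays and ray Cannon--Thurston
maps}, arXiv:2503.17815.

\bibitem[HS25]{HS} R.~Halder and P.~Sardar, \emph{Embeddings of trees of hyperbolic metric spaces
and Cannon--Thurston maps}, arXiv:2511.12883.

\bibitem[JKLO16]{JKLO} W.~Jeon, I.~Kapovich, C.~Leininger and K.~Ohshika, \emph{Conical limit points
and the Cannon--Thurston map}, Conform. Geom. Dyn. \textbf{20} (2016), 58--80.

\bibitem[Kap99]{Kap} I.~Kapovich, \emph{A non-quasiconvexity embedding theorem for hyperbolic
groups}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 461--486.

\bibitem[LMM24]{LMM} N.~Lazarovich, A.~Margolis and M.~Mj, \emph{Commensurated hyperbolic
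subgroups}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2309.13644.

\bibitem[MO14]{MO} Y.~Matsuda and S.~Oguni, \emph{On Cannon--Thurston maps for relatively
hyperbolic groups}, J. Group Theory \textbf{17} (2014), 41--47.

\bibitem[Mit98a]{Mit-normal} M.~Mitra, \emph{Cannon--Thurston maps for hyperbolic group
extensions}, Topology \textbf{37} (1998), 527--538.

\bibitem[Mit98b]{Mit-trees} M.~Mitra, \emph{Cannon--Thurston maps for trees of hyperbolic metric
spaces}, J. Differential Geom. \textbf{48} (1998), 135--164.

\bibitem[MS12]{MS} M.~Mj and P.~Sardar, \emph{A combination theorem for metric bundles},
Geom. Funct. Anal. \textbf{22} (2012), 1636--1707.

\bibitem[Mos96]{Mos} L.~Mosher, \emph{Hyperbolic extensions of groups},
J. Pure Appl. Algebra \textbf{110} (1996), 305--314.

\bibitem[Osi06]{Osi} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic
properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

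\bibitem[Ray26]{Ray} R.~Ray, \emph{A real hyperbolic convex cocompact group with a free subgroup
without Cannon--Thurston map and another free subgroup with proper conjugation}, arXiv:2612.12693.

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}
\end{document}
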